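\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\KL{\mathrm{KL}}
\newcommand\HB{H_{\mathrm{B}}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\SIGMA{\boldsymbol{\sigma}}
\newcommand\vecone{\mathbf{1}}
\newcommand\nix{\,\cdot\,}
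\newcommand\TV[1]{\left\|{#1}\right\|_{1}}
\newcommand\bck[1]{\left\langle{#1}\right\rangle}

\begin{document}

\title{Clusters and the Bethe formula on locally tree-like factor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Coja-Oghlan, Perkins and Skubch proved the Bethe formula for Poisson random factor graphs whose Gibbs measures converge and have the non-reconstruction property.
We prove a formula that needs neither a random graph nor any decay of correlations.
Every locally tree-like sequence of factor graphs with positive weights has a subsequence along which the cluster of a typical configuration has the weight predicted by its Bethe free energy.
To exponential order, the partition function is the sum of these weights over the extremal Belief Propagation fixed points.
Under non-reconstruction a single term remains, so the Bethe formula holds on all such graphs.
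For bounded degrees we also bound the error of the Bethe formula by a power of the amount of reconstruction.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
On an acyclic factor graph, Belief Propagation finds the marginals of the Gibbs measure, and a sum of local terms, the Bethe free energy $\cB$, equals the logarithm of the partition function $Z$.
The cavity method of statistical physics makes two predictions about what survives on a graph with $n$ variables and few short cycles~\cite{pnas,MM}.
The first concerns measures with the {\em non-reconstruction} property, where the spins far away from a variable say almost nothing about its own spin.
Then the Bethe formula should be correct up to $o(n)$.
The second prediction covers the general case.
The configurations should split into possibly exponentially many {\em clusters}, one for each extremal fixed point $p$ of Belief Propagation, and the weight of a cluster should be $\exp\cB(p)$.
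Thus,
\begin{equation}\label{eqPostulate}
Z\approx\sum_{p}\exp\cB(p).
\end{equation}
This postulate is the starting point of the replica symmetry breaking calculations in~\cite[Chapter~19]{MM}.

Coja-Oghlan, Perkins and Skubch~\cite{COPS} confirmed the first prediction for Poisson random factor graphs whose Gibbs measures converge in the cut metric.
More generally, they treat convergence to a replica symmetric limit.
Their proof adds a randomly attached variable to the graph, and so depends on the graph being random.
Here we prove both predictions for arbitrary locally tree-like factor graphs with positive weights.
The graph may be deterministic and inhomogeneous, and the temperature is arbitrary.

For random graphs, Coja-Oghlan and Perkins weakened the convergence assumption of~\cite{COPS} in~\cite{CP1}.
They later decomposed the Gibbs measure into a bounded number of ``Bethe states''~\cite{CP2,CP3}.
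These have small pair correlations but need not be extremal, and one of them may contain exponentially many clusters.
The M\'ezard--Parisi formula has recently been proved for classes of diluted random models~\cite{OpenAI,Panchenko}, and~\cite{CPS} computes the weights of states in dense mixed $p$-spin models.
For deterministic graphs, Dembo and Montanari~\cite{DM} derived the Belief Propagation equations from an extremality condition.
The free energy or entropy has been obtained under stronger or more special assumptions, such as Gibbs uniqueness along an interpolation path or ferromagnetic interactions~\cite{DMS}, strong spatial mixing~\cite{AP}, or a spectral condition on Ising couplings~\cite{MR}.

The paper has two parts.
In Section~\ref{Sec_entropy} we consider a non-reconstructing Markov chain on the tree-like neighborhoods of a graph.
We show that its Bethe entropy is exactly the largest entropy of a measure with these local distributions (Theorem~\ref{Thm_entropy}).
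Section~\ref{Sec_clusters} contains the main results.
Theorem~\ref{Thm_cluster} determines the weight of a typical cluster, and Theorem~\ref{Thm_sum} is a precise form of~(\ref{eqPostulate}).
Corollary~\ref{Cor_nonre} is the Bethe formula under non-reconstruction, and Theorem~\ref{Thm_robust} bounds its error when reconstruction is possible.
Example~\ref{Ex_RS} shows that replica symmetry alone does not suffice on general graphs.

Several ingredients are adapted from earlier work, notably Bowen's annealed entropy~\cite{Bowen} and the entropy and correlation inequalities for factors of i.i.d.~\cite{BGH,BSV,CHV}.
We prove the versions that we need and name the sources as we go.

\subsection*{Notation and preliminaries}
We write $\cP(\Omega)$ for the set of distributions on a finite set $\Omega$, and $\cL(X)$, $\cL(X|Y)$ for the law and the conditional law of a random variable.
Entropy, mutual information and relative entropy are $H$, $I$ and $\KL$.
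We recall Pinsker's inequality $\TV{\nu-\mu}^2\leq2\KL(\nu\|\mu)$.

In a simple graph, $d_v$ is the degree of $v$, $B_r(v)$ is the subgraph induced on the vertices at distance at most $r$ from $v$, and $S_r(v)$ is the set of vertices at distance exactly $r$.
For an edge $e=uv$ let $B_r(e)=B_r(u)\cup B_r(v)$.
A sequence $G=G_n$ of graphs with $\Theta(n)$ vertices is {\em locally tree-like} if for every $r$ all but $o(n)$ of the balls $B_r(v)$ are trees, and
$$\lim_{\Delta\to\infty}\limsup_{n\to\infty}\frac1n\sum_vd_v\vecone\{d_v>\Delta\}=0.$$
The index $n$ may run through a subsequence and is usually suppressed.
A vertex set $U$ meets at most $\Delta|U|+\sum_vd_v\vecone\{d_v>\Delta\}$ edges.
Iterating this bound gives the following, which we use freely to pass from averages over vertices to averages over balls.

\begin{fact}\label{Fact_sparse}
Let $G$ be locally tree-like.
For all $r,\eps$ there are $\delta,N>0$ such that for large $n$ any set of at most $\delta n$ vertices meets at most $\eps n$ edges and at most $\eps n$ balls $B_r(v)$.
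Moreover, all but $\eps n$ of these balls are trees with at most $N$ vertices.
\end{fact}

\section{Entropy on locally tree-like graphs}\label{Sec_entropy}

\subsection{Pseudo-marginals}
In this section $G$ is a locally tree-like sequence, $n$ is the number of vertices, and each vertex $v$ has a set $\Omega_v$ of at most $q$ spins, with $q$ fixed.
A family $\tau$ of {\em pseudo-marginals} consists of strictly positive $\tau_v\in\cP(\Omega_v)$ and a coupling $\tau_e$ of $\tau_u,\tau_v$ for each edge $e=uv$.
Put $\varphi_e=\tau_e/(\tau_u\otimes\tau_v)$.
Every subtree $T$ of $G$ carries the Markov chain
$$\tau_T(\sigma)=\prod_{v\in T}\tau_v(\sigma_v)\prod_{e\in T}\varphi_e(\sigma_e),$$
and the marginal of $\tau_T$ on a subtree $T'\subset T$ is $\tau_{T'}$.
With $I(\tau_e)$ the mutual information of the two spins under $\tau_e$, the {\em Bethe entropy} is
$$\HB(\tau)=\sum_vH(\tau_v)-\sum_eI(\tau_e).$$
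If $B_r(v)$ is a tree, draw $\sigma$ from $\tau_{B_r(v)}$ and let
$$\rho_r(\tau,v)=\Erw\TV{\cL(\sigma_v|\sigma_{S_r(v)})-\tau_v}.$$
Otherwise let $\rho_r(\tau,v)=2$.
Deleting edges cannot increase $\rho_r(\tau,v)$.
Neither can increasing $r$, as long as the ball remains a tree.

We allow $\tau$ to be random, with finitely many values.
It is {\em non-reconstructing} if
$$\lim_{r\to\infty}\limsup_{n\to\infty}\frac1n\sum_v\Erw[\rho_r(\tau,v)]=0.$$
A random configuration $\sigma\in\prod_v\Omega_v$ on the same probability space {\em realizes} $\tau$ if for every $r$
\begin{equation}\label{eqRealize}
\sum_{v:\,B_r(v)\text{ is a tree}}\Erw\TV{\cL(\sigma_{B_r(v)}|\tau_{B_r(v)})-\tau_{B_r(v)}}=o(n).
\end{equation}
For deterministic $\tau$ this says that $\sigma$ has nearly the law $\tau_{B_r(v)}$ on most balls.
Finally, a deterministic $\tau$ is {\em non-degenerate} if $\lim_{\kappa\to0}\limsup_nn^{-1}|\{v:\min\tau_v<\kappa\}|=0$.

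\begin{theorem}\label{Thm_entropy}
Let $G$ be locally tree-like and let $\tau$ be non-reconstructing.
\begin{enumerate}[(i)]
\item If $\sigma$ realizes $\tau$, then $H(\sigma|\tau)\leq\Erw[\HB(\tau)]+o(n)$.
\item If $\tau$ is deterministic and non-degenerate, then some $\sigma$ with $H(\sigma)\geq\HB(\tau)-o(n)$ realizes $\tau$.
\end{enumerate}
\end{theorem}

For a homogeneous chain on a regular tree, the Bethe entropy per vertex is Bowen's $f$-invariant.
Shriver~\cite{Shriver} identified it with the entropy over {\em random} regular graphs, for non-reconstructing chains with positive interactions, by the second moment method.
For Section~\ref{Sec_clusters} it is essential that both $G$ and $\tau$ are arbitrary, because $\tau$ will be computed from a sample of the Gibbs measure.

We prove (i) by deleting edges and (ii) by switching the interactions on gradually.
Edge insertion and annealing also underlie recent sampling algorithms for random graphs in the non-reconstruction regime~\cite{GZ,HardCore,Annealing}.

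\subsection{Proof of Theorem~\ref{Thm_entropy}(i)}
Non-reconstruction passes to spanning subgraphs, and by Jensen's inequality so does (\ref{eqRealize}).
Fix $\eps>0$ and delete at most $\eps n$ edges to obtain a graph $G^0$ whose degrees are bounded by some $\Delta$ and whose girth tends to infinity.
This increases $\HB(\tau)$ by at most $\eps n\ln q$.
Fix $r\geq1$.
Split the edges of $G^0$ into a bounded number of classes $E_1,\ldots,E_J$ so that edges of the same class have distance greater than $2r+2$.
Let $G^j=G^{j-1}-E_j$.

Starting from $\sigma^0=\sigma$, we define $\sigma^j$ as follows.
For $e\in E_j$ name the endpoints $u,v$, and let $D_e=B_{r-1}(u)$ and $S_e=S_r(u)$, both taken in $G^j$.
Independently for all $e\in E_j$, redraw the spins in $D_e$ from their conditional law given the spins on $S_e$ under $\tau_{B_r(u)}$, again taken in $G^j$.
If the spins on $S_e$ have probability zero, use the uniform law.

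We claim that $\sigma^j$ realizes $\tau$ on $G^j$.
By induction $\sigma^{j-1}$ realizes $\tau$ on $G^{j-1}$, and hence on $G^j$.
Consider balls $B=B_s(w)$ and $B'=B_{s+2r}(w)$ of $G^j$.
Whenever $D_e$ meets $B$, we have $D_e\cup S_e\subset B'$.
Hence $\sigma^j_B$ is obtained from $\sigma^{j-1}_{B'}$ by a kernel that depends only on $\tau_{B'}$ and maps $\tau_{B'}$ to $\tau_B$.
The claim follows.
The point is that any correlation left between the two sides of a deleted edge is invisible in the balls of $G^j$.

Let $T_e\subset G^{j-1}$ be the tree on $D_e\cup S_e\cup\{v\}$, and let $W$ be the set of vertices outside all $D_e$, $e\in E_j$.
Then
\begin{align*}
H(\sigma^j|\tau)&=H(\sigma^{j-1}_W|\tau)+\sum_{e\in E_j}H(\sigma^j_{D_e}|\sigma^{j-1}_{S_e},\tau_{T_e}),\\
H(\sigma^{j-1}|\tau)&\leq H(\sigma^{j-1}_W|\tau)+\sum_{e\in E_j}H(\sigma^{j-1}_{D_e}|\sigma^{j-1}_{S_e},\sigma^{j-1}_v,\tau_{T_e}).
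\end{align*}
At a cost of $o(n)$ we may evaluate both sums as if $\sigma^{j-1}_{T_e}$ were a sample $\xi$ from $\tau_{T_e}$.
By the Markov property, the two terms for $e$ then differ by
$$I(\xi_{D_e};\xi_v|\xi_{S_e})=I(\xi_u;\xi_v)-I(\xi_{S_e};\xi_v)\geq I(\tau_e)-I(\xi_{S_e};\xi_u)\geq I(\tau_e)-f(\rho_r(\tau,u)).$$
Here $f$ is a concave modulus of continuity of the entropy on $q$ points.
Finally, $H(\sigma^J|\tau)\leq\sum_vH(\sigma^J_v|\tau_v)=\Erw\sum_vH(\tau_v)+o(n)$.
Summing over $j$, we obtain
$$H(\sigma|\tau)\leq\Erw[\HB(\tau)]+\eps n\ln q+\Delta\sum_u\Erw[f(\rho_r(\tau,u))]+o(n).$$
Let $n\to\infty$, then $r\to\infty$ and then $\eps\to0$.\qed

\subsection{Tame sequences}
From here until the end of the section $\tau$ is deterministic.
For $t\in[0,1]$ define $\tau^t$ by $\tau^t_v=\tau_v$ and $\varphi^t_e=1+t(\varphi_e-1)$.
A sample from $\tau_T^t$ is obtained by keeping each edge with probability $t$ and running independent $\tau$-chains on the components.
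Hence $\rho_r(\tau^t,v)\leq\rho_r(\tau,v)$.

Let $\cH_v$ be the space of functions of mean zero in $L^2(\tau_v)$, with norm $|\nix|$.
For $u,x$ in a subtree $T$ define $M_{ux}:\cH_x\to\cH_u$ by $M_{ux}f=\Erw[f(\sigma_x)|\sigma_u]$, where $\sigma$ has law $\tau_T$.
This is the product of the corresponding operators along the path from $u$ to $x$, and $M_{xu}=M_{ux}^*$.
Passing to $\tau^t$ multiplies each edge operator by $t$.

We call $(G,\tau)$ {\em tame} if there are constants $\Delta,\kappa,A>0$ and $\theta<1$ such that the following hold for large $n$.
\begin{description}
\item[T1] The degrees are at most $\Delta$, the girth tends to infinity, and $\tau_v\geq\kappa$, $\varphi_e\geq\kappa$ for all $v,e$.
\item[T2] For every subtree $T$, every $u\in T$ and every $s\geq0$ we have $\sum_{x:\,\mathrm{dist}_T(u,x)=s}\|M_{ux}\|^2\leq A\theta^s$.
\item[T3] $\lim_{r\to\infty}\limsup_{n\to\infty}\max_v\rho_r(\tau,v)=0$.
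\end{description}
These conditions then hold uniformly for all $\tau^t$.

\begin{lemma}\label{Lemma_tame}
Let $\tau$ be non-reconstructing and non-degenerate, and let $\eps\in(0,1)$.
One obtains a tame pair by isolating at most $\eps n$ suitable vertices, making $\tau_v$ uniform at these vertices, and passing to $\tau^{1-\eps}$.
\end{lemma}
\begin{proof}
Isolate all vertices with $d_v>\Delta$ or $\min\tau_v<\kappa$.
For suitable $\Delta,\kappa$ there are at most $\eps n/2$ of them, and we may assume $\kappa\leq\min\{\eps,1/q\}$.
Choose $r_1<r_2<\cdots$ such that $\limsup_nn^{-1}\sum_v\rho_{r_j}(\tau,v)<\eps2^{-j-1}/j$.
Also isolate every $v$ with $\rho_{r_j}(\tau,v)>1/j$ for some $j\leq j_n$.
If $j_n\to\infty$ slowly, there are at most $\eps n/2$ such vertices.
They include all vertices on short cycles.
Thus {\bf T3} holds, and so does {\bf T1} once we pass to $\tau^{1-\eps}$.

To prove {\bf T2} we use a second moment argument of Kesten--Stigum type, before passing to $\tau^{1-\eps}$.
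Fix $r$ such that $\alpha=\max_v\rho_r(\tau,v)/\kappa$ satisfies $1+\Delta\alpha\leq(1-\eps)^{-1}$ for large $n$.
Draw $\sigma$ from $\tau_T$, and let $S$ be the set of vertices at distance at least $r$ from $v$ in $T$.
For a centered function $f$ of $\sigma_S$, Cauchy--Schwarz gives
\begin{equation}\label{eqMaxCor}
|\Erw[f|\sigma_v]|^2\leq\Erw[f^2]\sum_{\omega}\frac{\Erw[(\pr[\sigma_v=\omega|\sigma_S]-\tau_v(\omega))^2]}{\tau_v(\omega)}\leq\alpha\Erw[f^2].
\end{equation}
Root $T$ at $u$ and pick $f_x\in\cH_x$ for each $x$ at depth $s$.
For $v$ at depth at most $s$, let $X_v$ be the sum of $f_x(\sigma_x)$ over those $x$ that lie in the subtree of $v$.
The variables $X_c$ of the children $c$ of $v$ are independent given $\sigma_v$.
Hence (\ref{eqMaxCor}) yields $\Erw X_v^2\leq(1+\Delta\alpha)\sum_c\Erw X_c^2$ if $v$ has depth at most $s-r$.
On the remaining levels we use $\Erw X_v^2\leq\Delta\sum_c\Erw X_c^2$.
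Therefore $\Erw X_u^2\leq\Delta^r(1-\eps)^{-s}\sum_x|f_x|^2$.

Now take $f_x=M_{xu}\phi$ for a unit vector $\phi\in\cH_u$.
Then $\sum_x|f_x|^2=\Erw[\phi(\sigma_u)X_u]\leq(\Erw X_u^2)^{1/2}$, and so $\sum_x|M_{xu}\phi|^2\leq\Delta^r(1-\eps)^{-s}$.
Sum this over an orthonormal basis of $\cH_u$.
Passing to $\tau^{1-\eps}$ contributes a factor $(1-\eps)^{2s}$, which gives {\bf T2} with $A=q\Delta^r$ and $\theta=1-\eps$.
\end{proof}

By Fact~\ref{Fact_sparse}, the effect of these modifications on $\HB(\tau)/n$ vanishes as $\eps\to0$.
So does their average effect on $\tau_{B_r(v)}$ for each fixed $r$.
By a diagonal argument it therefore suffices to prove Theorem~\ref{Thm_entropy}(ii) for tame pairs.
{\em For the rest of this section $(G,\tau)$ is tame and $n$ is large.}
Constants $C$ depend only on $q$ and on the bounds in {\bf T1}--{\bf T3}.

\subsection{Local dynamics}
A {\em round} of range $R$ consists of a set of blocks $D=B_R(v)$ whose centers have pairwise distance greater than $2R+2$, a probability $\pi$, and a kernel $P_D(\nix|\sigma_{\partial D})$ for each block, where $\partial D=S_{R+1}(v)$.
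To run the round, redraw each block from its kernel with probability $\pi$, independently.
A {\em schedule} starts from $\bigotimes_v\tau_v$ and runs a deterministic list of rounds.
It is {\em bounded} if the number of rounds and their ranges are bounded as $n\to\infty$.
Its {\em entropy balance} is
$$\cE=\sum_vH(\tau_v)+\sum_{\text{rounds}}\pi\sum_D\big(\Erw[H(P_D(\nix|\sigma_{\partial D}))]-H(\sigma_D|\sigma_{\partial D})\big),$$
where $\sigma$ is the configuration just before the round.
The entropy of the output is at least $\cE$.
Indeed, condition on the set of blocks redrawn in a round.
Erasing these blocks loses entropy at most $\sum_DH(\sigma_D|\sigma_{\partial D})$, and refilling them gains exactly $\sum_D\Erw[H(P_D(\nix|\sigma_{\partial D}))]$.

From now on $\sigma$ is the output of a bounded schedule and $\nu$ is its law.
Collect the randomness used for the initial spin of $v$ and for the blocks centered at $v$ in a label attached to $v$.
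These labels are independent.
A family of finitely-valued random variables indexed by vertices or edges is {\em local} if each is a function of the labels within a bounded distance of its index.
Thus $\sigma$ is local.
The next lemma and its proof follow~\cite{BGH,Bowen}.

\begin{lemma}\label{Lemma_lift}
If $X=(X_v)_v$ is local, then $\cF(X):=\sum_vH(X_v)-\sum_{uv\in E(G)}I(X_u;X_v)\geq0$.
If in addition each $X_v$ determines $\sigma_v$, then $\cF(X)\geq\cE$.
\end{lemma}
\begin{proof}
Fix a large $n$.
An $N$-lift of $G$ replaces each vertex by $N$ copies and each edge by a perfect matching.
Give the copies independent labels and lift all blocks.
Because the girth is large, the projection to $G$ is an isomorphism on all relevant balls.
So the lifted schedule has balance $N\cE$, and the rules defining $X$ yield a family $\tilde X$ with the same vertex and edge laws.

Call a labeling of the lift typical if its empirical distribution above each vertex and each edge of $G$ is within $N^{-1/4}$ of the corresponding law of $X$.
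By Chebyshev's inequality $\tilde X$ is typical with probability $1-o(1)$ as $N\to\infty$, uniformly over all lifts.
Now choose the matchings uniformly at random.
By Stirling's formula there are $\exp(N\sum_vH(X_v)+o(N))$ labelings with the right vertex statistics.
For each of them, the matching above $uv$ has the right statistics with probability at most $\exp(-NI(X_u;X_v)+o(N))$.
Hence some lift has at most $\exp(N\cF(X)+o(N))$ typical labelings, and on this lift $H(\tilde X)\leq N\cF(X)+o(N)$.
On the other hand $H(\tilde X)\geq0$, and $H(\tilde X)\geq N\cE$ if $\tilde X$ determines the output.
\end{proof}

Let $\lambda=(\Delta+1)/\kappa$.
The {\em deficit} of the schedule at time $t\in[0,1]$ is
$$\Lambda_t=\Lambda_t'+\lambda\sum_v\|\nu_v-\tau_v\|_2^2,\qquad
\Lambda_t'=-\cE-\Erw\Big[\sum_v\ln\tau_v(\sigma_v)+\sum_e\ln\varphi^t_e(\sigma_e)\Big].$$

\begin{lemma}\label{Lemma_deficit}
For every $r$ there is $C_r$, independent of $t$ and of the bounded schedule, such that
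$$\sum_v\KL(\nu_{B_r(v)}\|\tau^t_{B_r(v)})\leq C_r\Lambda_t.$$
In particular, $\Lambda_t\geq0$.
\end{lemma}
\begin{proof}
Write $K(T)=\KL(\nu_T\|\tau_T^t)$, $K_r=\sum_vK(B_r(v))$ and $K_r'=\sum_eK(B_r(e))$.
Apply Lemma~\ref{Lemma_lift} to $X_v=\sigma_{B_r(v)}$ and to $X_v=\sigma_{B_{r+1}(v)}$.
In the second case $I(X_u;X_v)\geq H(\sigma_{B_r(uv)})$.
Hence
$$\cE\leq\sum_eH(\sigma_{B_r(e)})-\sum_v(d_v-1)H(\sigma_{B_r(v)}),\qquad
\cE\leq\sum_vH(\sigma_{B_{r+1}(v)})-\sum_eH(\sigma_{B_r(e)}).$$
Each of these two signed combinations of trees covers every vertex and every edge of $G$ exactly once.
This follows because a subtree $U$ has $|U|-1$ edges and meets $1+\sum_{v\in U}(d_v-1)$ edges.
Since $K(T)=-H(\sigma_T)-\Erw\ln\tau_T^t(\sigma_T)$, we obtain
\begin{equation}\label{eqKr}
K_r'\leq\Lambda_t'+\Delta K_r,\qquad K_{r+1}\leq\Lambda_t'+K_r'.
\end{equation}
As $K_0'\geq0$, the first inequality gives $\Lambda_t'\geq-\Delta K_0$.
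Moreover, $\KL(\nu_v\|\tau_v)\leq\|\nu_v-\tau_v\|_2^2/\kappa$.
The choice of $\lambda$ thus ensures $K_0\leq\Lambda_t$.
The assertion follows from (\ref{eqKr}) and $\Lambda_t'\leq\Lambda_t$ by induction on $r$.
\end{proof}

\subsection{Stability of Belief Propagation}
Fix $t$, and let $M_{uw}$ refer to $\tau^t$.
A {\em field} $h$ assigns a vector $h_{u\to v}\in\cH_u$ to each directed edge, and $\|h\|^2=\sum|h_{u\to v}|^2$.
The field is {\em admissible} if $h_{u\to v}\geq-1$ pointwise, so that $\tau_u(1+h_{u\to v})$ is a distribution.
Belief Propagation and its linearization are given by
$$1+\Phi(h)_{u\to v}\propto\prod_{w\sim u,\,w\neq v}(1+M_{uw}h_{w\to u}),\qquad(Lh)_{u\to v}=\sum_{w\sim u,\,w\neq v}M_{uw}h_{w\to u},$$
where $\Phi(h)_{u\to v}$ is normalized to lie in $\cH_u$.
For admissible $h$ all entries are bounded and each factor lies in $[\kappa,1/\kappa]$.
Hence $\Phi(h)_{u\to v}$ is a Lipschitz function of its inputs, and expanding the product gives
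\begin{equation}\label{eqCross}
|\Phi(h)_{u\to v}-(Lh)_{u\to v}|\leq C\sum_{w\neq w'}|h_{w\to u}|\,|h_{w'\to u}|.
\end{equation}
Here $w,w'$ range over the neighbors of $u$ other than $v$.

The fixed point $h=0$ may well be unstable on $G$.
But local fields of small mean cannot exploit this.

\begin{proposition}\label{Prop_stable}
There are $\eta_0,C>0$ such that every local admissible field with $\max_{u\to v}\Erw|h_{u\to v}|^2\leq\eta_0$ satisfies
$$\Erw\|h\|^2\leq C\big(\Erw\|h-\Phi(h)\|^2+\|\Erw h\|^2\big)+o(n).$$
\end{proposition}

We begin with deterministic fields on forests.
For a subgraph $F$, let $h_F$ agree with $h$ on the edges of $F$ and vanish elsewhere.

\begin{lemma}\label{Lemma_forest}
If $h$ vanishes outside a forest $F\subset G$, then $\|h\|\leq C\|(h-Lh)_F\|$.
If $h$ is also admissible, then $\|h\|\leq C\|(h-\Phi(h))_F\|$.
\end{lemma}
\begin{proof}
Root each component of $F$.
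For a vertex $v$ with parent $v'$ put $a_v=h_{v\to v'}$ and $b_v=h_{v'\to v}$.
Let $(Ua)_v=\sum_cM_{vc}a_c$, summed over the children of $v$.
Let $(U'b)_v=M_{v'v''}b_{v'}$, where $v''$ is the parent of $v'$; this is zero if $v'$ is a root.
Each vertex has at most one ancestor at distance $s$.
So {\bf T2} and Cauchy--Schwarz give $\|U^s\|^2\leq A\theta^s$ and $\|(U')^s\|^2\leq\Delta A\theta^s$.
Hence $1-U$ and $1-U'$ have inverses of norm at most $C$.

The downward part of $Lh$ differs from $U'b$ by a vector of norm at most $C\|a\|$.
By (\ref{eqCross}) the same is true of $\Phi(h)$.
In both cases it therefore suffices to bound $\|a\|$.
For $L$ this is immediate, since the upward part of $h-Lh$ is $(1-U)a$.

For $\Phi$ put $z=(h-\Phi(h))_F$, fix a small $\delta>0$ and call $v$ heavy if $|a_v|>\delta$.
If $v$ has at most one heavy child, then (\ref{eqCross}) gives
\begin{equation}\label{eqLight}
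|a_v-(Ua)_v|\leq|z_{v\to v'}|+C\delta\sum_c|a_c|.
\end{equation}
Let $W$ be the set of non-root vertices without a heavy proper descendant.
It is closed under taking descendants, so $\vecone_Wa=\vecone_W(1-U)^{-1}\vecone_W(1-U)a$.
By (\ref{eqLight}), $\|\vecone_Wa\|\leq C\|z\|+C\delta\|\vecone_Wa\|$.
For small $\delta$ it follows that $W$ contains at most $C\|z\|^2/\delta^2$ heavy vertices.
These are the leaves of the forest formed by all heavy vertices and their ancestors.
Consequently, at most $C\|z\|^2/\delta^2$ vertices have two or more heavy children.
At these vertices $|a_v-(Ua)_v|\leq C$, and at all others (\ref{eqLight}) applies.
Thus $\|a\|\leq C\|z\|/\delta+C\delta\|a\|$, which proves the lemma for a small constant $\delta$.
\end{proof}

Next we show that sparse local sets are nearly forests.
Compare~\cite{CHV} for factors of i.i.d.\ on transitive graphs.

\begin{lemma}\label{Lemma_sparse}
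Let $Y$ be a local random vertex set with $\pr[v\in Y]\leq\eta\leq1/2$ for all $v$.
The expected number of edges that must be deleted to make $G[Y]$ a forest is at most $C\Erw|Y|/\ln(1/\eta)+o(n)$.
\end{lemma}
\begin{proof}
Let $Y_0=Y$, and let $Y_{i+1}$ consist of the vertices of $Y_i$ with at least two neighbors in $Y_i$.
Each $Y_i$ contains all cycles of $G[Y]$.
Given $m\geq3$, choose $i<m$ with $\Erw|Y_i\setminus Y_{i+1}|\leq n/m$.
Put $X_v=\vecone\{v\in Y_i\}$, $y_v=\Erw X_v$ and $y_{uv}=\Erw[X_uX_v]$, and ignore vertices with $y_v=0$.
Then $H(X_v)\leq y_v\ln(1/y_v)+y_v$.
Using $a\ln(a/b)-a+b\geq0$ we also get
$$I(X_u;X_v)\geq y_{uv}\ln\frac{y_{uv}}{y_uy_v}-y_{uv}\geq\frac{y_{uv}}2\ln\frac1{y_uy_v}-\sqrt{y_uy_v}.$$
Hence Lemma~\ref{Lemma_lift} yields
$$\sum_v\ln(1/y_v)\,\Erw\Big[X_v\Big(\sum_{u\sim v}X_u-2\Big)\Big]\leq C\Erw|Y|.$$
Negative contributions arise only if $v\in Y_i\setminus Y_{i+1}$, which has some probability $z_v\leq y_v$.
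By concavity their total size is at most $2\sum_vz_v\ln(1/z_v)\leq2n(\ln m)/m$.
So the expected number of vertices of degree at least three in $G[Y_i]$ is at most $(C\Erw|Y|+2n(\ln m)/m)/\ln(1/\eta)$.
Delete the edges at these vertices.
The remaining cycles are disjoint, and there are $o(n)$ of them because the girth diverges.
Delete one edge from each, and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_stable}]
Put $z=h-\Phi(h)$.
Let $Y_\delta$ be the set of endpoints of directed edges with $|h_{u\to v}|>\delta$.
Then $\sum_j4^{-j}|Y_{2^{-j}}|\leq3\|h\|^2$.
Given a large constant $J$, we can therefore choose $\delta=2^{-j}$ with $J<j\leq2J$ such that $Y=Y_\delta$ satisfies
\begin{equation}\label{eqScale}
\delta^2\Erw|Y|\leq3\Erw\|h\|^2/J.
\end{equation}
By Markov's inequality, $\pr[v\in Y]\leq2\Delta16^J\eta_0$.
If $\eta_0=\eta_0(J)$ is small, Lemma~\ref{Lemma_sparse} gives a forest $F\subset G[Y]$ that misses at most $\delta^2\Erw|Y|+o(n)$ edges of $G[Y]$ in expectation.
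Write $h=h'+h''$ with $h'=h_{G[Y]}$.
All entries of $h''$ have norm at most $\delta$.

On $F$ we have $h_F-\Phi(h_F)=z+\Phi(h)-\Phi(h_F)$.
So Lemma~\ref{Lemma_forest} and the Lipschitz property of $\Phi$ give
\begin{equation}\label{eqBig}
\Erw\|h'\|^2\leq C(\Erw\|z\|^2+\delta^2\Erw|Y|)+o(n).
\end{equation}
If $u\notin Y$, then $h''=h$ on all edges at $u$, and we can apply (\ref{eqCross}).
If $u\in Y$, then $|(h''-Lh'')_{u\to v}|\leq C\delta$.
Thus
\begin{equation}\label{eqSmall}
\|h''-Lh''\|^2\leq C(\|z\|^2+\delta^2\|h\|^2+\delta^2|Y|).
\end{equation}
Reveal the labels one at a time and write $h''-\Erw h''=\sum_vh^{(v)}$ as the sum of the martingale increments.
As $h''$ is local, $h^{(v)}$ vanishes outside a ball of bounded radius around $v$, which is a tree.
By orthogonality and Lemma~\ref{Lemma_forest},
$$\Erw\|h''-\Erw h''\|^2=\sum_v\Erw\|h^{(v)}\|^2\leq C\sum_v\Erw\|(1-L)h^{(v)}\|^2\leq C\Erw\|h''-Lh''\|^2.$$
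Finally, $\|\Erw h''\|^2\leq2\|\Erw h\|^2+2\Erw\|h'\|^2$.
Together with (\ref{eqScale})--(\ref{eqSmall}) this shows
$$\Erw\|h\|^2\leq C(\Erw\|z\|^2+\|\Erw h\|^2)+C(4^{-J}+J^{-1})\Erw\|h\|^2+o(n),$$
with $C$ independent of $J$.
Choose $J$ so large that the middle term can be absorbed.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_entropy}(ii)}
The main step is to show that, once the configuration has relaxed, the deficit grows at a rate proportional to itself.
Derivatives in $t$ are taken with the schedule held fixed.

\begin{lemma}\label{Lemma_relax}
There is $C$ such that for all $t\in[0,1]$ and $\eps\in(0,1)$ the following holds.
Every bounded schedule can be extended, without increasing $\Lambda_t$, to a bounded schedule that satisfies $|\partial_t\Lambda_t|\leq C(\Lambda_t+\eps n)$.
\end{lemma}
\begin{proof}
We will choose a small $\eta>0$ and then an integer $r\geq1$, both independent of $t$, $\eps$ and the schedule.
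Put $R=2r+\lceil1/\eps\rceil$.

{\em Relaxation.}
Given the current law $\nu$, let $g_v=-2\lambda(\nu_v-\tau_v)$.
Let $P_D$ be the Gibbs kernel of the block $D$ for the vertex weights $\tau_v\exp(g_v)$ and the edge weights $\varphi_e^t$.
For $D=B_R(v)$ put
$$k_v=\Erw\big[\KL(\cL(\sigma_D|\sigma_{\partial D})\|P_D(\nix|\sigma_{\partial D}))\big].$$
Consider a round with these kernels and a set $W$ of centers, leading to a law $\nu'$.
It decreases $\Lambda_t'-\sum_v\Erw[g_v(\sigma_v)]$ by exactly $\pi\sum_{v\in W}k_v$.
Since $-g_v$ is the gradient of $\lambda\|\nu_v-\tau_v\|_2^2$, the deficit changes by
$$-\pi\sum_{v\in W}k_v+\lambda\sum_v\|\nu_v'-\nu_v\|_2^2\leq-\pi\sum_{v\in W}k_v+2\lambda\pi^2n.$$
The vertices split into a bounded number $\chi$ of classes within which all distances exceed $2R+2$.
If $\sum_vk_v>\eps^2n$, take the best class as $W$ and let $\pi=\eps^2/(4\lambda\chi)$.
Then $\Lambda_t$ drops by at least $\pi\eps^2n/(2\chi)$.
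Update $g$ and repeat.
Because $0\leq\Lambda_t=O(n)$, after a bounded number of rounds we have $\sum_vk_v\leq\eps^2n$.
From now on $\nu,g,\Lambda_t$ refer to this final schedule.

{\em Messages.}
Define local admissible fields $h^s$ and random distributions $\beta_e^s$ for $e=uv$ by
\begin{gather*}
1+h^0_{u\to v}=\vecone_{\sigma_u}/\tau_u,\qquad1+h^{s+1}_{u\to v}\propto\exp(g_u)(1+\Phi(h^s)_{u\to v}),\\
\beta^s_e\propto\tau_e^t\cdot\big((1+h^s_{u\to v})\otimes(1+h^s_{v\to u})\big).
\end{gather*}
For $s\geq1$, $\beta_e^s$ is the marginal of $e$ under the Gibbs kernel of $B_{s-1}(e)$.
We can recover $h^s_{u\to v}$ from $\beta_e^s$ by dividing by $\varphi^t_e$, normalizing and taking a marginal.
Thus $h^s_{u\to v}=\Gamma(\beta_e^s)$ for a map $\Gamma$ with $\Gamma(\tau_e^t)=0$ whose first and second derivatives are bounded by $C$.
Conversely, $\|\beta_e^s-\tau_e^t\|_2\leq C(|h^s_{u\to v}|+|h^s_{v\to u}|)$.

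Let $\zeta_e=\sqrt{k_u}$, so that $\sum_e(\zeta_e+\zeta_e^2)\leq C\eps n$.
By Pinsker's inequality, redrawing $B_R(u)$ from its kernel would change the law on $B_{R+1}(u)$ by at most $C\zeta_e$.
After such a step $(\beta_e^s)_{1\leq s\leq R}$ is a reverse martingale whose mean is the law of $\sigma_e$.
Hence, for $r\leq s\leq R$,
\begin{gather}
\sum_{i=r}^{R-1}\Erw\|\beta_e^{i+1}-\beta_e^i\|_2^2\leq1+CR\zeta_e,\label{eqM1}\\
\|\Erw\beta_e^s-\nu_e\|_2\leq C\zeta_e,\label{eqM2}\\
\Erw\|\beta_e^s-\tau_e^t\|_2^2\leq\Erw\|\beta_e^r-\tau_e^t\|_2^2+C\zeta_e.\label{eqM3}
\end{gather}
By (\ref{eqM1}) there is $s\in[r,R)$ with $\Erw\|h^{s+1}-h^s\|^2\leq C\eps n$.
Put $h=h^s$ and $y_e=\Erw[|h_{u\to v}|^2+|h_{v\to u}|^2]$.
Lemma~\ref{Lemma_deficit} gives $\sum_v\|g_v\|_2^2\leq C\Lambda_t$, and so
\begin{equation}\label{eqResidual}
\Erw\|h-\Phi(h)\|^2\leq C(\Lambda_t+\eps n).
\end{equation}
Expanding $\Gamma$ around $\tau_e^t$ and using (\ref{eqM2}), we find
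\begin{equation}\label{eqMean}
|\Erw h_{u\to v}|\leq C(\|\nu_e-\tau_e^t\|_2+\zeta_e+y_e).
\end{equation}

{\em The field is small.}
If $g$ vanished and $\sigma_{B_r(e)}$ had law $\tau^t_{B_r(e)}$, then $\tau_u(1+h^r_{u\to v})$ would be the conditional law of $\sigma_u$ given part of $S_r(u)$.
In that case $\Erw|h^r_{u\to v}|^2\leq C\rho_r(\tau,u)$.
In general $h^r$ is Lipschitz in $g$, and $\TV{g_w}\leq2\lambda\|\nu_{B_r(e)}-\tau^t_{B_r(e)}\|_1$ for $w\in B_r(e)$.
So (\ref{eqM3}) yields
$$y_e\leq C\max_w\rho_r(\tau,w)+C\zeta_e+C_r'\|\nu_{B_r(e)}-\tau^t_{B_r(e)}\|_1,$$
where only $C_r'$ depends on $r$.
By {\bf T3} we can choose $r$ so that the first term is at most $\eta/2$.
By Pinsker's inequality and Lemma~\ref{Lemma_deficit}, at most $C_\eta(\Lambda_t+\eps n)$ edges then have $y_e>\eta$.
Obtain $\tilde h$ from $h$ by setting it to zero on these edges.
Then (\ref{eqResidual}), (\ref{eqMean}) and Lemma~\ref{Lemma_deficit} give
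$$\Erw\|\tilde h-\Phi(\tilde h)\|^2+\|\Erw\tilde h\|^2\leq C_\eta'(\Lambda_t+\eps n)+C\eta\Erw\|\tilde h\|^2,$$
with $C$ independent of $\eta$.
For a small constant $\eta\leq\eta_0$, Proposition~\ref{Prop_stable} shows that $\Erw\|\tilde h\|^2\leq C(\Lambda_t+\eps n)$.
The same bound follows for $\sum_ey_e=\Erw\|h\|^2$.

Finally, $\partial_t\Lambda_t=-\sum_e\sum_\omega\nu_e(\omega)(\varphi_e(\omega)-1)/\varphi_e^t(\omega)$.
The function $\varphi_e-1$ has mean zero in each of its two arguments.
Hence the definition of $\beta_e^s$ gives
$$\Big|\sum_\omega\beta^s_e(\omega)\frac{\varphi_e(\omega)-1}{\varphi_e^t(\omega)}\Big|\leq C|h_{u\to v}|\,|h_{v\to u}|.$$
By (\ref{eqM2}) we conclude that $|\partial_t\Lambda_t|\leq C\sum_e(y_e+\zeta_e)\leq C(\Lambda_t+\eps n)$.
\end{proof}

To complete the proof, fix a large integer $m$.
The empty schedule has $\Lambda_0=0$.
Apply Lemma~\ref{Lemma_relax} with $\eps=1/m$ successively at $t=0,1/m,\ldots,(m-1)/m$.
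Since $|\partial_t^2\Lambda_t|\leq Cn$, each step gives
$$\Lambda_{t+1/m}\leq(1+C/m)\Lambda_t+Cn/m^2.$$
We end with a bounded schedule such that $\Lambda_1\leq Cn/m$.
By Lemma~\ref{Lemma_deficit}, its output satisfies $\sum_v\|\nu_{B_r(v)}-\tau_{B_r(v)}\|_1=O_r(n/\sqrt m)$ for every $r$.
Furthermore,
$$H(\sigma)\geq\cE\geq-\Lambda_1-\Erw\Big[\sum_v\ln\tau_v(\sigma_v)+\sum_e\ln\varphi_e(\sigma_e)\Big]\geq\HB(\tau)-Cn/\sqrt m.$$
Let $m\to\infty$ slowly with $n$.\qed

\section{The cluster decomposition}\label{Sec_clusters}

\subsection{Factor graphs}
Fix a finite set $\Omega$ and constants $k,b$.
A factor graph $G$ has a set $V$ of $n$ variable nodes and $O(n)$ constraint nodes.
Each constraint $a$ has a set $\partial a\subset V$ of between $1$ and $k$ neighbors and a weight function $\psi_a:\Omega^{\partial a}\to[\exp(-b),\exp(b)]$.
Distances and degrees refer to the bipartite incidence graph, which we assume to be locally tree-like.
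For $\cC\subset\Omega^V$ let
$$\psi_G(\sigma)=\prod_a\psi_a(\sigma_{\partial a}),\qquad Z(\cC)=\sum_{\sigma\in\cC}\psi_G(\sigma),\qquad Z=Z(\Omega^V),\qquad\mu=\psi_G/Z.$$
We write $\SIGMA$ for a sample from the Gibbs measure $\mu$ and $\bck\nix$ for the average over $\SIGMA$.
We also regard $\sigma_a=\sigma_{\partial a}$ as the spin of the constraint node $a$.

A {\em profile} is a family $p=(p_x)_{x\in V}$ of strictly positive distributions on $\Omega$.
The distance of two profiles is $D(p,p')=n^{-1}\sum_x\TV{p_x-p_x'}$.
Let $\bar p$ be the profile of the marginals of $\mu$.
For a node $v$ and $\ell\geq1$, let $\nabla_\ell(v)$ be the $\sigma$-algebra generated by the spins of the variables at distance at least $2\ell$ from $v$.
Put
$$p_x^\ell(\SIGMA)=\cL(\SIGMA_x|\nabla_\ell(x)).$$
If $B_{2\ell}(x)$ is a tree, this is the result of $\ell$ rounds of Belief Propagation started from $\SIGMA$.
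The sequence $(p_x^\ell)_\ell$ is a reverse martingale, so the limit
$$\rho=\lim_{\ell\to\infty}\limsup_{n\to\infty}\bck{D(p^\ell(\SIGMA),\bar p)}$$
exists.
The {\em non-reconstruction} condition of~\cite{COPS,pnas} is $\rho=0$.

We call the sequence $G$ {\em settled} if $n^{-1}\sum_x\langle\|p^\ell_x(\SIGMA)\|_2^2\rangle$ converges for each $\ell$.
Every sequence has a settled subsequence.

\subsection{Belief Propagation}
For a profile $p$ and a constraint $a$, let $p_a$ be the coupling of $(p_x)_{x\in\partial a}$ that maximizes $H(p_a)+\sum_\sigma p_a(\sigma)\ln\psi_a(\sigma)$.
It is unique, strictly positive, and a uniformly continuous function of $(p_x)_{x\in\partial a}$ and $\psi_a$.
By Lagrange multipliers, it is the only coupling of the form $p_a\propto\psi_a\prod_{x\in\partial a}m_{x\to a}$ with $m_{x\to a}\in\cP(\Omega)$.
Define
$$m_{a\to x}(\omega)\propto\sum_{\sigma\in\Omega^{\partial a}:\,\sigma_x=\omega}\psi_a(\sigma)\prod_{y\in\partial a\setminus\{x\}}m_{y\to a}(\sigma_y),\qquad
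\hat p_x\propto\prod_{a:\,x\in\partial a}m_{a\to x}.$$
Then $p_x\propto m_{x\to a}m_{a\to x}$.
Hence the messages satisfy the Belief Propagation equations if and only if $\hat p=p$.
The entries of $\hat p_x$ are at least $\exp(-2bd_x)/|\Omega|$.
The same bound holds for the Gibbs marginal of $x$ conditioned on any other variables.

The {\em Bethe free energy} of $p$ is
$$\cB(p)=\sum_a\Big(H(p_a)+\sum_\sigma p_a(\sigma)\ln\psi_a(\sigma)\Big)-\sum_x(d_x-1)H(p_x).$$
At a fixed point this agrees with the usual expression in terms of messages~\cite{YFW}.
By Fact~\ref{Fact_sparse}, $\cB/n$ is continuous with respect to $D$, uniformly for large $n$.

The distributions $p_x,p_a$, with the joint law of $(\sigma_x,\sigma_a)$ under $p_a$ on the edge $xa$, form pseudo-marginals $\tau[p]$ on the incidence graph.
They satisfy
\begin{equation}\label{eqBH}
\cB(p)=\HB(\tau[p])+\sum_a\sum_\sigma p_a(\sigma)\ln\psi_a(\sigma).
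\end{equation}
An {\em extremal family} is a sequence of finite non-empty sets $\cS=\cS_n$ of profiles such that
$$\lim_{n\to\infty}\max_{p\in\cS}D(p,\hat p)=0,\qquad
\lim_{r\to\infty}\limsup_{n\to\infty}\max_{p\in\cS}\frac1n\sum_v\rho_r(\tau[p],v)=0.$$
Thus its members are approximate fixed points whose Markov chains are non-reconstructing.
Both conditions are local, and neither mentions $\mu$.
The family is {\em separated} if the distances between its distinct members are bounded away from zero as $n\to\infty$.

\subsection{The Bethe free energy}
The {\em cluster} of $\sigma$ consists of the configurations from which Belief Propagation arrives at nearly the same profile:
$$\cC_{\ell,\eps}(\sigma)=\{\sigma'\in\Omega^V:D(p^\ell(\sigma'),p^\ell(\sigma))\leq\eps\}.$$

\begin{theorem}\label{Thm_cluster}
For every settled locally tree-like sequence of factor graphs,
$$\lim_{\eps\to0}\limsup_{\ell\to\infty}\limsup_{n\to\infty}\frac1n\bck{\left|\ln Z(\cC_{\ell,\eps}(\SIGMA))-\cB(p^\ell(\SIGMA))\right|}=0.$$
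\end{theorem}

In particular, with an error that is $o(n)$ in the same order of limits,
$$\ln Z=\bck{\cB(p^\ell(\SIGMA))}+\Sigma+o(n),\qquad\text{where}\quad\Sigma=-\bck{\ln\mu(\cC_{\ell,\eps}(\SIGMA))}\geq0.$$
The term $\Sigma$ is the physicists' {\em complexity}, the logarithm of the effective number of clusters.
The next theorem expresses $Z$ through Belief Propagation alone.

\begin{theorem}\label{Thm_sum}
Let $G$ be a locally tree-like sequence of factor graphs.
\begin{enumerate}[(i)]
\item Every separated extremal family $\cS$ satisfies $\ln\sum_{p\in\cS}\exp\cB(p)\leq\ln Z+o(n)$.
\item If $G$ is settled, then for every $\gamma>0$ there is a separated extremal family $\cS$ such that $\ln\sum_{p\in\cS}\exp\cB(p)\geq\ln Z-\gamma n$ for large $n$.
\end{enumerate}
\end{theorem}

The remaining two results do not require $G$ to be settled.

\begin{corollary}\label{Cor_nonre}
If a locally tree-like sequence has the non-reconstruction property, then $\{\bar p\}$ is an extremal family and
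$$\ln Z=\cB(\bar p)+o(n).$$
Moreover, $\max_{p\in\cS}\cB(p)\leq\cB(\bar p)+o(n)$ for every extremal family $\cS$.
\end{corollary}

Thus the correct fixed point maximizes the Bethe free energy among the extremal ones.

\begin{theorem}\label{Thm_robust}
For every $\Delta$ there is $C=C(\Omega,k,b,\Delta)$ such that every locally tree-like sequence with variable degrees at most $\Delta$ satisfies
$$-C\rho-o(1)\leq\frac{\ln Z-\cB(\bar p)}n\leq C\rho^{1/4}+o(1).$$
\end{theorem}

These results apply to the Poisson model of~\cite{COPS} with finitely many weight functions.
Indeed, by Skorokhod's theorem any subsequence has a further subsequence that can be coupled so that, almost surely, it is locally tree-like and settled and all $\langle D(p^\ell,\bar p)\rangle$ converge.
In particular, non-reconstruction in expectation implies $(\ln Z-\cB(\bar p))/n\to0$ in probability, with no convergence assumption.

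On Poisson graphs the formula of~\cite{COPS} also holds under the weaker condition of replica symmetry.
That statement does not extend to general graphs.

\begin{example}\label{Ex_RS}
Take the Ising model $\psi_a=\exp(\beta\sigma_x\sigma_y)$ on $m$ disjoint copies of a cubic graph with $m$ vertices whose girth diverges, so $n=m^2$.
All marginals are uniform and almost all pairs of spins are independent.
Hence the measure is replica symmetric, and $\bar p$ is a Belief Propagation fixed point.
But $\cB(\bar p)/n=\ln2+\frac32\ln\cosh\beta$, which for large $\beta$ is smaller than $\frac32\beta\leq n^{-1}\ln Z$.
\end{example}

We do not evaluate $\Sigma$ for specific models, we do not treat weight functions with zeros, and we do not know the best exponent in Theorem~\ref{Thm_robust}.

\subsection{Proof of Theorem~\ref{Thm_cluster}}
We first show that a limit of the profiles $p^\ell(\SIGMA)$ describes the Gibbs measure locally.
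For the true marginals, a statement of this kind appears in~\cite{DM}.
Sums involving $\tau[p]_{B_r(v)}$ range over the nodes whose ball is a tree.

\begin{lemma}\label{Lemma_local}
Suppose that the profile $p=p(\SIGMA)$ satisfies
\begin{equation}\label{eqLimit}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\bck{D(p^\ell,p)}=0.
\end{equation}
Then for every $r\geq0$,
\begin{align}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1n\sum_v\bck{\max_{y\in V\cap B_{r+2}(v)}\TV{\cL(\SIGMA_y|\nabla_\ell(v))-p_y}}&=0,\label{eqLoc1}\\
\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1n\sum_v\bck{\TV{\cL(\SIGMA_{B_r(v)}|\nabla_\ell(v))-\tau[p]_{B_r(v)}}}&=0.\label{eqLoc2}
\end{align}
Moreover, $\bck{D(p,\hat p)}\to0$ and $\tau[p]$ is non-reconstructing.
\end{lemma}
\begin{proof}
Write $p_y'=\cL(\SIGMA_y|\nabla_\ell(v))$ and $s=r+2$.
For $y\in B_s(v)$ we have $\nabla_{\ell+s}(y)\subset\nabla_\ell(v)\subset\nabla_{\ell-s}(y)$.
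Hence $\langle\|p_y'-p_y^{\ell+s}\|_2^2\rangle\leq\langle\|p_y^{\ell-s}-p_y^{\ell+s}\|_2^2\rangle$.
Now (\ref{eqLoc1}) follows from (\ref{eqLimit}) and Fact~\ref{Fact_sparse}.

Suppose that $\ell>r+2$ and that $B_{2\ell+1}(v)$ is a tree.
Given $\nabla_\ell(v)$, the remaining spins follow the Gibbs measure of a tree, on which Belief Propagation is exact.
Therefore
\begin{equation}\label{eqTreeExact}
\cL(\SIGMA_{B_r(v)}|\nabla_\ell(v))=\tau[p']_{B_r(v)},\qquad\text{and}\qquad\hat p_v'=p_v'\quad\text{if }v\in V.
\end{equation}
Both $\tau[p']_{B_r(v)}$ and $\hat p_v'$ are continuous functions of the $p_y'$ with $y\in B_{r+2}(v)$.
These are bounded below in terms of the degrees.
So (\ref{eqLoc1}) and (\ref{eqTreeExact}) imply (\ref{eqLoc2}) and $\bck{D(p,\hat p)}\to0$.

Finally, let $r=2j+1$.
Then $\SIGMA_{S_r(v)}$ is $\nabla_j(v)$-measurable, and (\ref{eqTreeExact}) and Jensen's inequality give
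$$\bck{\rho_r(\tau[p'],v)}\leq\bck{\TV{\cL(\SIGMA_v|\nabla_j(v))-\cL(\SIGMA_v|\nabla_\ell(v))}}.$$
By the case $r=0$ of (\ref{eqLoc2}), the average of the right side over $v$ vanishes as $n$, then $\ell$, then $j$ tend to infinity.
Moreover, $\rho_r(\tau,v)$ is a $3$-Lipschitz function of $\tau_{B_r(v)}$.
So (\ref{eqLoc2}) allows us to replace $p'$ by $p$.
\end{proof}

Next we show that each extremal fixed point carries at least its Bethe weight.

\begin{lemma}\label{Lemma_lower}
Let $\cS$ be an extremal family and let $\eps,\gamma>0$.
For all large $\ell$, all $n\geq n_0(\ell)$ and all $p\in\cS$,
$$\ln Z(\{\sigma:D(p^\ell(\sigma),p)\leq\eps\})\geq\cB(p)-\gamma n.$$
\end{lemma}
\begin{proof}
Let $\gamma'>0$ be small.
Let $\ell$ be so large that $\limsup_n\max_{p\in\cS}n^{-1}\sum_x\rho_{2\ell}(\tau[p],x)<\eps\gamma'$.
It suffices to treat an arbitrary choice of one $p\in\cS_n$ for each $n$.
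As $D(p,\hat p)\to0$, the lower bound on $\hat p$ shows that $\tau[p]$ is non-degenerate and that $p_y/\hat p_y=1+o(1)$ for all but $o(n)$ variables $y$.

Theorem~\ref{Thm_entropy}(ii) provides spins for all nodes that realize $\tau[p]$.
Let $\sigma$ be their restriction to $V$.
In expectation, only $o(n)$ constraints $a$ receive a spin other than $\sigma_{\partial a}$.
By Fano's inequality, discarding the spins of the constraints loses entropy $o(n)$.
So (\ref{eqBH}) gives
\begin{equation}\label{eqTrial}
H(\sigma)+\Erw[\ln\psi_G(\sigma)]\geq\cB(p)-o(n).
\end{equation}
Suppose that $B=B_{2\ell}(x)$ is a tree.
Under $\tau[p]_B$, the law of the interior variables given those on $S_{2\ell}(x)$ is proportional to $\prod_{a\in B}\psi_a\prod_{y\text{ interior}}p_y/\hat p_y$.
For all but $o(n)$ variables $x$, the conditional law of the spin of $x$ is therefore uniformly within $o(1)$ of $p_x^\ell$.
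Consequently,
$$\Erw[D(p^\ell(\sigma),p)]=\frac1n\sum_x\rho_{2\ell}(\tau[p],x)+o(1)<\eps\gamma'.$$
Thus $\sigma$ lies in $\cC=\{D(p^\ell,p)\leq\eps\}$ with probability at least $1-\gamma'$.
By the Gibbs variational principle, the left side of (\ref{eqTrial}) is at most
$$\ln2+\pr[\sigma\in\cC]\ln Z(\cC)+\pr[\sigma\notin\cC]\ln Z=\ln Z(\cC)+O(\gamma'n).$$
The assertion follows if $\gamma'$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_cluster}]
The limits $a_\ell=\lim_nn^{-1}\sum_x\langle\|p_x^\ell\|_2^2\rangle$ decrease to some $a$.
Let $p=p^{L_n}(\SIGMA)$, where $L_n\to\infty$ so slowly that $n^{-1}\sum_x\langle\|p_x\|_2^2\rangle\to a$.
By the martingale property, $n^{-1}\sum_x\langle\|p_x^\ell-p_x\|_2^2\rangle\to a_\ell-a$.
Hence (\ref{eqLimit}) holds.
It suffices to show that $\bck{|X|}$ vanishes in the stated order of limits, where
$$X=n^{-1}\big(\ln Z(\cC_{\ell,\eps}(\SIGMA))-\cB(p(\SIGMA))\big).$$
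Note that $X$ is bounded.
Fix $\gamma\in(0,1)$.

{\em The lower bound.}
By Lemma~\ref{Lemma_local} there are $r_1<r_2<\cdots$ with $\limsup_nn^{-1}\sum_v\langle\rho_{r_j}(\tau[p],v)\rangle<\gamma2^{-j-1}/j$.
Let $\cG_\gamma$ be the set of configurations whose profile $p$ satisfies $D(p,\hat p)\leq\bck{D(p,\hat p)}^{1/2}$ and $n^{-1}\sum_v\rho_{r_j}(\tau[p],v)\leq1/j$ for all $j\leq j_n$.
If $j_n\to\infty$ slowly, Markov's inequality shows that
\begin{equation}\label{eqGood}
\mu(\cG_\gamma)\geq1-\gamma\ \text{ for large $n$,}\qquad\text{and}\qquad\{p(\sigma):\sigma\in\cG_\gamma\}\text{ is an extremal family}.
\end{equation}
If $\sigma\in\cG_\gamma$ and $D(p^\ell(\sigma),p(\sigma))\leq\eps/2$, then Lemma~\ref{Lemma_lower} with $\eps/2$ gives $X\geq-\gamma$ for large $\ell$ and $n$.
As $\gamma$ is arbitrary, $\lim_\ell\limsup_n\bck{\max\{-X,0\}}=0$ for every $\eps$.
It remains to bound $\bck X$ from above.

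{\em Rounding.}
Partition $\mathbb R^\Omega$ into cubes of side length $\delta$.
In each cube that contains a strictly positive distribution, select one.
Write $[\nix]$ for the resulting rounding map, and let $Q=[p(\SIGMA)]$.
Let $w_x$ be the distance of $p_x(\SIGMA)$ from the boundaries of the cubes.
For a uniformly random translate of the grid, the mean of $w_x^{-1/2}$ is at most some $C_\delta$.
So for each $n$ we can fix a translate such that
\begin{equation}\label{eqGrid}
\frac1n\sum_x\mu(w_x\leq s)\leq C_\delta\sqrt s\qquad\text{for all }s>0.
\end{equation}

Fix $r$, let $B=B_r(v)$ and define $p'$ as in Lemma~\ref{Lemma_local}.
Since $Q'=[p']$ is $\nabla_\ell(v)$-measurable, (\ref{eqTreeExact}) and Jensen's inequality give
$$\bck{\TV{\cL(\SIGMA_B|\tau[Q']_B)-\tau[Q']_B}}\leq\bck{\TV{\tau[p']_B-\tau[Q']_B}}.$$
The average of the right side over $v$ tends to zero with $\delta$, uniformly in $\ell$ and in large $n$.
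The left side is the $\ell_1$ distance between two joint laws of $\tau[Q']_B$ and a configuration on $B$.
So replacing $Q'$ by $Q$ changes it by at most four times the probability that $Q\neq Q'$ on $B_{r+1}(v)$.
By (\ref{eqLoc1}) and (\ref{eqGrid}), the average of this probability vanishes as $n\to\infty$ and then $\ell\to\infty$.

Consequently, if $\delta_i\to0$ and $n_i\to\infty$ sufficiently fast, then $\SIGMA$ realizes $\tau[Q]$ along $G_{n_i}$.
Along this sequence $\tau[Q]$ is non-reconstructing, because $\tau[p]$ is.
Theorem~\ref{Thm_entropy}(i) therefore implies
\begin{equation}\label{eqCellEntropy}
\limsup_{\delta\to0}\limsup_{n\to\infty}\frac1n\big(H(\SIGMA|Q)-\bck{\HB(\tau[Q])}\big)\leq0.
\end{equation}
Let $\cQ(\sigma)=\{\sigma':Q(\sigma')=Q(\sigma)\}$.
Then $\bck{\ln Z(\cQ(\SIGMA))}=H(\SIGMA|Q)+\bck{\ln\psi_G(\SIGMA)}$.
Further, $\bck{\ln\psi_G(\SIGMA)}=\langle\sum_a\sum_\sigma p_a(\sigma)\ln\psi_a(\sigma)\rangle+o(n)$ by the case $r=0$ of (\ref{eqLoc2}).
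By (\ref{eqBH}) and (\ref{eqCellEntropy}) we can thus fix $\delta$ such that for large $n$,
\begin{equation}\label{eqCell}
\bck{\ln Z(\cQ(\SIGMA))}\leq\bck{\cB(p)}+\gamma n.
\end{equation}

{\em From cells to clusters.}
Choose $\alpha>0$ such that at most $\exp(\gamma n)$ rounded profiles differ from a given one in at most $\alpha n$ coordinates.
Call $\sigma$ safe if $[p^\ell(\sigma')]$ differs from $Q(\sigma)$ in at most $\alpha n$ coordinates for every $\sigma'\in\cC_{\ell,\eps}(\sigma)$.
This holds whenever $D(p^\ell(\sigma),p(\sigma))\leq\eps$ and at most $\alpha n/2$ variables have $w_x\leq4\eps/\alpha$.
By (\ref{eqLimit}) and (\ref{eqGrid}), $\SIGMA$ is safe with probability at least $1-\gamma$ if $\eps$ is small, $\ell$ is large and $n$ is larger still.
Exchanging the order of summation gives
$$\sum_{\sigma\text{ safe}}\mu(\sigma)\frac{\mu(\cC_{\ell,\eps}(\sigma))}{\mu(\cQ(\sigma))}
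=\sum_{\sigma'}\mu(\sigma')\sum_{\sigma\text{ safe}:\ \sigma'\in\cC_{\ell,\eps}(\sigma)}\frac{\mu(\sigma)}{\mu(\cQ(\sigma))}\leq\exp(\gamma n),$$
because the inner sum involves at most $\exp(\gamma n)$ cells, each contributing at most one.
By Markov's inequality, $Z(\cC_{\ell,\eps}(\SIGMA))\leq\exp(2\gamma n)Z(\cQ(\SIGMA))$ with probability at least $1-\gamma-o(1)$.
Together with (\ref{eqCell}) this yields $\bck X\leq O(\gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_sum}}\label{Sec_sum}
If the members of $\cS$ have pairwise distance greater than $2\eps$, then the sets in Lemma~\ref{Lemma_lower} are disjoint.
Summing their weights proves (i).

For (ii) we keep the notation of the previous proof.
Let $\cG'$ be the set of $\sigma\in\cG_{1/4}$ with $D(p^\ell(\sigma),p(\sigma))\leq\eps/3$ and $X\leq\gamma/2$.
We can fix $\eps$ and then $\ell$ so that $\mu(\cG')\geq1/2$ for large $n$.
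Let $\cS=\{p(\sigma_1),\ldots,p(\sigma_N)\}$ be a maximal subset of $\{p(\sigma):\sigma\in\cG'\}$ with pairwise distances greater than $\eps/3$, where $\sigma_i\in\cG'$.
It is a separated extremal family by (\ref{eqGood}).
By maximality and the triangle inequality, the clusters $\cC_{\ell,\eps}(\sigma_i)$ cover $\cG'$.
Hence
$$Z/2\leq\sum_iZ(\cC_{\ell,\eps}(\sigma_i))\leq\exp(\gamma n/2)\sum_{p\in\cS}\exp\cB(p),$$
which proves (ii).\qed

\begin{proof}[Proof of Corollary~\ref{Cor_nonre}]
Non-reconstruction is (\ref{eqLimit}) for $p=\bar p$, so $\{\bar p\}$ is extremal by Lemma~\ref{Lemma_local}.
To prove the formula we may pass to a settled subsequence.
For any $\eps>0$ and large $\ell,n$, the set $\{D(p^\ell,\bar p)\leq\eps/2\}$ has measure at least $1/2$.
It is contained in the cluster of each of its members.
For these members $\ln Z(\cC_{\ell,\eps}(\sigma))=\ln Z+O(1)$.
Hence Theorem~\ref{Thm_cluster} and the continuity of $\cB$ give $\ln Z=\cB(\bar p)+o(n)$.
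The last assertion follows from Lemma~\ref{Lemma_lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_robust}}
We show that a small ball contains few fixed points.
Constants now depend on $\Omega,k,b,\Delta$ only.
Let $\cK$ be the convex set of profiles with all entries at least $\exp(-2b\Delta)/|\Omega|$.
It contains $\bar p$ and all $p^\ell(\sigma)$.
We use the Euclidean norm on the tangent space $\{(u_x)_x:\sum_\omega u_x(\omega)=0\text{ for all }x\}$.

The term of $\cB$ that belongs to $a$ is minus the Legendre transform of $g\mapsto\ln\sum_\sigma\psi_a(\sigma)\exp\sum_xg_x(\sigma_x)$.
It is therefore smooth, with bounded derivatives on $\cK$.
Differentiating, we find that the $x$-component of $\nabla\cB(p)$ is $\ln(\hat p_x/p_x)$ up to an additive constant.
The matrix $J(p)=-\nabla^2\cB(p)$ has norm at most $C$, and it couples only variables at distance at most two.

\begin{lemma}\label{Lemma_Hessian}
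For any $\lambda>0$, the matrix $J(p)$ has at most $3\lambda|\Omega|n+o(n)$ eigenvalues in $(-\infty,\lambda]$, uniformly in $p\in\cK$.
\end{lemma}
\begin{proof}
Choose a polynomial $f$ with $\vecone\{t\leq\lambda\}\leq f(t)\leq\vecone\{t\leq2\lambda\}+\lambda$ on $[-C,C]$, and let $R>\deg f+1$.
Suppose that $B=B_{2R}(x)$ is a tree.
The Bethe free energy of the factor graph $B$ is the maximum of $H(\nu)+\sum_\sigma\nu(\sigma)\ln\psi_B(\sigma)$ over all laws $\nu$ with marginals $p$.
By Legendre duality, its negative Hessian is the inverse of the covariance matrix $\Xi$ of the spin indicators under $\tau[p]_B$.

Let $W=V\cap B_{2R-2}(x)$.
The Bethe free energies of $G$ and $B$ depend on $(p_y)_{y\in W}$ in the same way.
So the principal submatrix $J_W$ of $J(p)$ equals $(\Xi^{-1})_W$.
Hence $J_W$ is positive definite, and $J_W^{-1}\preceq\Xi_W$ by the Schur complement formula.
For a unit vector $u$ supported at $x$ we get $u^\top J_W^{-1}u\leq u^\top\Xi u\leq1$.
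Thus the spectral measure of $J_W$ at $u$ gives mass at most $2\lambda$ to $(-\infty,2\lambda]$.
It follows that $u^\top f(J)u=u^\top f(J_W)u\leq3\lambda$.
Summing over an orthonormal basis gives $\operatorname{tr}f(J)\leq3\lambda|\Omega|n+o(n)$.
\end{proof}

\begin{lemma}\label{Lemma_count}
If a separated extremal family $\cS\subset\cK$ has Euclidean diameter at most $\delta_0\sqrt n$ for a fixed $\delta_0>0$, then $|\cS|\leq\exp(C\sqrt{\delta_0}\,n)$ for large $n$.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,2]$.
We claim that, for large $n$, any subset $\cS'\subset\cS$ of diameter at most $\delta\sqrt n$ splits into at most $\exp(C\sqrt\delta\,n)$ sets of diameter at most $\delta\sqrt n/2$.

Fix $p\in\cS'$ and write $J=J(p)$.
For $p'\in\cS'$ let $u=p'-p$ and $U=\{x:\|u_x\|_2>\sqrt\delta\}$.
Then $|U|\leq\delta n$, so there are at most $\exp(C\sqrt\delta\,n)$ possibilities for $U$.
The gradients of $\cB$ at $p$ and $p'$ have norm $o(\sqrt n)$.
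Taylor's formula therefore gives $Ju=w+w'$, where $w$ is supported within distance two of $U$ and $\|w'\|_2\leq C_1\delta^{3/2}\sqrt n$.
Let $P$ be the projection onto the eigenvectors of $J$ with eigenvalue greater than $8C_1\sqrt\delta$.
With $J^{-1}$ taken on the range of $P$,
$$u=(1-P)u+J^{-1}Pw+J^{-1}Pw',\qquad\|J^{-1}Pw'\|_2\leq\delta\sqrt n/8.$$
By Lemma~\ref{Lemma_Hessian}, the first two terms lie in a subspace of dimension $d\leq C\sqrt\delta\,n$ that depends only on $p$ and $U$.
The ball of radius $\delta\sqrt n$ in this subspace has a $(\delta\sqrt n/8)$-net of size at most $17^d$.
Every $u$ with the given set $U$ is within $\delta\sqrt n/4$ of this net, which proves the claim.

We may assume $\delta_0\leq2$.
Apply the claim with $\delta=\delta_0,\delta_0/2,\ldots$.
Since $\cS$ is separated, only singletons remain after a bounded number of steps.
The exponents form a geometric series.
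\end{proof}

To complete the proof we may pass to a settled subsequence, which does not increase $\rho$.
Let $\rho'>\rho$ and $\gamma>0$.
For large $n$, the event $D(p(\SIGMA),\bar p)\leq4\rho'$ has probability at least $3/4$.
Intersect the set $\cG'$ from Section~\ref{Sec_sum} with this event, which leaves measure at least $1/4$, and repeat the construction there.
We obtain a separated extremal family $\cS\subset\cK$ within $D$-distance $4\rho'$ of $\bar p$.
By that construction and Theorem~\ref{Thm_sum}(i),
$$\ln Z-\gamma n\leq\ln\sum_{p\in\cS}\exp\cB(p)\leq\ln Z+o(n).$$
For $p\in\cS$ we have $|\cB(p)-\cB(\bar p)|\leq C\rho'n$ and $\|p-\bar p\|_2^2\leq4\rho'n$.
So Lemma~\ref{Lemma_count} gives $1\leq|\cS|\leq\exp(C(\rho')^{1/4}n)$.
Letting $\gamma\to0$ and $\rho'\to\rho$ proves the theorem.\qed

\end{document}
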